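# Sharp global bounds for Fourier integral operators without the factorization condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruzhansky and Sugimoto proved that non-degenerate Fourier integral operators of order $-(n-1)|1/p-1/2|$ with globally controlled phases are bounded on $L^p(\mathbb R^n)$. We replace $n-1$ by the maximal rank $k$ of the frequency Hessian of the phase near the support of the amplitude. At order $-k/2$ we prove global Hardy space and weak $(1,1)$ bounds. These orders are optimal. The theorem is new even locally: it removes the smooth factorization condition from the theorem of Seeger, Sogge and Stein.

## 1. Introduction

Let $n\ge2$ and
$$Pu(x)=\iint e^{i(x\cdot\xi-\varphi(y,\xi))}a(x,y,\xi)u(y)\,dy\,d\xi,\qquad u\in C_c^\infty(\mathbb R^n).$$
We write $a\in S^m$ if $|\partial_{x,y}^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|}$ on $\mathbb R^{3n}$ for all $\alpha,\beta$. The phase is real, smooth for $\xi\neq0$, and satisfies the following for some $R_0\ge1$:

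- **(P1)** $\varphi(y,t\xi)=t\varphi(y,\xi)$ for $t\ge1$ and $|\xi|\ge R_0$.
- **(P2)** $|\partial_y^\alpha\partial_\xi^\beta\varphi|\le C_{\alpha\beta}|\xi|^{1-|\beta|}$ when $|\beta|\ge1$ and $|\alpha|+|\beta|\ge2$.
- **(P3)** $|\det\partial_y\partial_\xi\varphi|\ge c>0$.

### Known results

Seeger, Sogge and Stein [SSS] proved local $L^p$ boundedness for $m\le-(n-1)|1/p-1/2|$. Tao [T] proved the local weak $(1,1)$ bound for $m\le-(n-1)/2$.

The main theorem of Ruzhansky and Sugimoto [RS, Theorem 1.4] is the global $L^p$ bound at the order of [SSS]. It assumes (P1), (P3) and $\nabla_\xi(\varphi-y\cdot\xi)\in S^0$, which implies (P2). Global bounds for homogeneous phases satisfying (P2) and (P3), including other amplitude classes, are in [DS, CIS]. Cardona and Ruzhansky [CR1] globalized Tao's theorem. For amplitudes of type $(1,0)$, all these results have the factor $n-1$.

Suppose now that $\operatorname{rank}\partial_\xi^2\varphi\le k$. If the rank $k$ is attained and the operator is elliptic, then local $L^p$ boundedness forces $m\le-k|1/p-1/2|$ [R1], and weak type $(1,1)$ forces $m\le-k/2$ [CR2].

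The matching local $L^p$ bound was proved in [SSS] under the additional *smooth factorization condition*. This requires the fibration by level sets of $\nabla_\xi\varphi$ to extend smoothly across the points where the rank drops. Ruzhansky showed that the condition holds for translation invariant analytic phases when $n\le4$ or $k\le2$. He also showed that it fails in general, and that the bound survives for particular examples where it fails. See [R2] and the survey [R3, §6].

### New results

We assume only a bound on the rank.

**(R$_k$)** There is $\delta_0>0$ such that $\operatorname{rank}\partial_\xi^2\varphi(y',\xi')\le k$ whenever $|\xi'|\ge R_0$ and
$$|y'-y|<\delta_0,\qquad \big|\xi'/|\xi'|-\xi/|\xi|\big|<\delta_0$$
for some $(x,y,\xi)\in\operatorname{supp}a$ with $|\xi|\ge R_0$.

Let $h^1\supset H^1$ denote Goldberg's local Hardy space.

**Theorem 1.** *Let $1\le k\le n-1$ and $a\in S^m$. Assume (P1)–(P3) and (R$_k$).*

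1. *If $1<p<\infty$ and $m\le-k|1/p-1/2|$, then $P$ is bounded on $L^p(\mathbb R^n)$.*
2. *If $m\le-k/2$, then $P$ and $P^*$ are bounded from $h^1(\mathbb R^n)$ to $L^1(\mathbb R^n)$ and from $L^1(\mathbb R^n)$ to $L^{1,\infty}(\mathbb R^n)$.*

By homogeneity (R$_{n-1}$) always holds. So Theorem 1 contains the theorem of [RS], and it improves the order whenever $k<n-1$ and $p\ne2$. By [R1, CR2] the orders are optimal for every $k$.

**Corollary 2.** *Let $X,Y$ be $n$-manifolds and let $\mathcal C$ be a homogeneous local canonical graph. Suppose the projection $\mathcal C\to X\times Y$ has rank at most $n+k$ everywhere, where $1\le k\le n-1$. Then operators in $I^m(X,Y;\mathcal C)$ map $L^p_{\rm comp}$ to $L^p_{\rm loc}$ if $1<p<\infty$ and $m\le-k|1/p-1/2|$. They are locally of weak type $(1,1)$ if $m\le-k/2$.*

There is no factorization, analyticity or finite type hypothesis, and no $\varepsilon$-loss. For $1\le k\le n-2$ we know of no earlier proof of the weak type bound at order $-k/2$, even under the factorization condition.

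**Example.** Take $n=6$, write $\xi=\tau(\omega,1)$, and near $\omega=0$ let $\varphi=y\cdot\xi+\tau f(\omega)$ with
$$f=\omega_1\omega_4^2+\omega_2\omega_4\omega_5+\omega_3\omega_5^2 .$$
For $(\omega_4,\omega_5)\neq0$ the Hessian $f''$ has rank 4, with kernel spanned by $(\omega_5^2,-2\omega_4\omega_5,\omega_4^2,0,0)$. This line has no limit as $(\omega_4,\omega_5)\to0$, so factorization fails. Theorem 1 applies with $k=4$.

### Method

The core is Theorem 3, which writes $|\xi|^{-k/2}e^{-i\varphi}$, up to an integrable error, as a rapidly convergent sum of order zero symbols times Fourier transforms of finite measures.

Two ideas come from Tao's treatment of $k=n-1$: splitting by the size of a curvature $J$, and factoring into a singular integral and an average. For general $k$ we need two more ingredients.

- Where $J$ is not too small, we use that $J$ is smooth while $1/J$ is a polynomial along the fibres. This forces $J$ to vary slowly along them.
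- Where $J$ is very small, we approximate the phase by polynomials, as in Yomdin's quantitative Sard theory [YC], and deform the contour of integration to a semialgebraic chain of bounded volume.

The atomic argument follows the scheme of [SSS], and the globalization follows [RS, DS].

## 2. The structure theorem

Put $d=n-1$ and let $B_t=\{\omega\in\mathbb R^d:|\omega|<t\}$. Write
$$\xi=\tau(\omega,1),\qquad \Gamma_t=\{\tau>0,\ \omega\in B_t\},\qquad \Omega=\{\xi\in\Gamma_1:\tfrac12<\tau<2\}.$$
The closed $r$-neighbourhood of a set $E$ is $N_rE$. Fix an even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$.

For a finite measure $\mu$ put $\hat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu$ and $\|\hat\mu\|_{\mathcal B}=\|\mu\|$. This norm is submultiplicative. It is unchanged by dilations, by multiplication by characters, and by adding variables on which the function does not depend. For functions supported in a fixed ball of dimension at most $n$,
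$$\|b\|_{\mathcal B}\le C\|b\|_{C^n}.\tag{2.1}$$
If $b$ lies in a bounded subset of $C_c^\infty(\Gamma_3)$, $q\in\mathbb Z^d$ and $\hat\Phi_{q,\lambda}=b(\xi/\lambda)e^{iq\cdot\omega}$, integration by parts gives
$$\int_{|x|\ge r}|\Phi_{q,\lambda}|\le C_N\langle q\rangle^{n+N+1}\langle\lambda r\rangle^{-N}\qquad(r\ge0).\tag{2.2}$$

In Sections 2–6, $f\in C^\infty(B_3)$ is real, has bounded derivatives, and satisfies $\operatorname{rank}f''\le k$, where $1\le k\le d$. **Constants depend on $f$ only through upper bounds for finitely many of its derivatives.** Put
$$\psi(\xi)=\tau f(\omega),\qquad z(\omega)=\nabla\psi(\omega,1)=(\nabla f,\ f-\omega\cdot\nabla f).$$
For $I\subset\{1,\dots,d\}$ with $|I|=k$, let $J_I$ be the corresponding principal minor of $f''$. Define
$$J=\sum_IJ_I,\qquad \Sigma(\sigma)=\{z(\omega):|\omega|\le2,\ |J(\omega)|\ge\sigma\}.$$

**Theorem 3.** *There are $c_0=c_0(n)>0$ and finite complex measures $\mu_q$ on $\mathbb R^n$, $q\in\mathbb Z^d$, with the following properties.*

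*(i) For all $N$ and $\sigma>0$,*
$$\|\mu_q\|\le C_N\langle q\rangle^{-N},\qquad |\mu_q|(\mathbb R^n\setminus\Sigma(\sigma))\le C_N\sigma^{1/4}\langle q\rangle^{-N}.$$

*(ii) For $b\in C_c^\infty(\Omega)$ and $\lambda\ge1$,*
$$\Big\|b(\xi/\lambda)\Big(\tau^{-k/2}e^{-i\psi(\xi)}-\sum_qe^{iq\cdot\omega}\hat\mu_q(\xi)\Big)\Big\|_{\mathcal B}\le C\lambda^{-c_0}\|b\|_{C^n}.$$

*(iii) For $0<r,\sigma\le1$ we have $|N_r\Sigma(\sigma)|\le C\sigma^{-2n}r^{n-k}$.*

## 3. Slow variation along the leaves

At any point write $f''=O\operatorname{diag}(\kappa_1,\dots,\kappa_k)O^T$, where $O$ has $k$ orthonormal columns. Let $o_I$ be the $k\times k$ minors of $O$, so that $\sum o_I^2=1$. The $(I,I')$ minor of $f''$ is $\kappa_1\cdots\kappa_k\,o_Io_{I'}$. Consequently:

- $J=\kappa_1\cdots\kappa_k$, so $J\ne0$ exactly where the rank is $k$;
- every $k\times k$ minor of $f''$ has modulus at most $|J|$;
- where $J\neq0$, the ratio $J_I/J=o_I^2$ depends only on $\ker f''$.

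Near a point where $J_I\neq0$, reorder the coordinates as $\omega=(u,v)$ with $u=\omega_I\in\mathbb R^k$. If $k=d$, the variable $v$ is absent. The map
$$G(u,v)=(f_u(u,v),v)$$
has a local inverse $(s,v)\mapsto(U(s,v),v)$ on a product of balls $S\times V$. Put $g(s,v)=f(U,v)-s\cdot U$. Then
$$g_s=-U,\qquad g_v=f_v,\qquad g_{vv}=f_{vv}-f_{vu}f_{uu}^{-1}f_{uv}=0,$$
where the last equality holds because the rank is $k$. Hence
$$g(s,v)=\gamma(s)\cdot v+\gamma_0(s),\qquad z(U(s,v),v)=(s,\gamma(s),\gamma_0(s)).\tag{3.1}$$
In particular, $U$ and $U_s=f_{uu}(U,v)^{-1}$ are affine in $v$.

If $J(\eta)\ne0$, the *leaf* through $\eta$ is $L_\eta=(\eta+\ker f''(\eta))\cap B_3$. The persistence of the rank along leaves in the next lemma is classical (cf. [HN]). What we need in addition is the estimate.

**Lemma 4.** *On $L_\eta$ we have $J\ne0$, and $z$, $\ker f''$ and all $J_I/J$ are constant. The function $Q=1/J$ is a polynomial of degree at most $k$ on $L_\eta$. For every $\varepsilon>0$,*
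$$\|Q\|_{C^k(L_\eta)}\le C_\varepsilon|J(\eta)|^{-1-\varepsilon},\qquad \sup_{L_\eta}|J|\le C_\varepsilon|J(\eta)|^{1-\varepsilon}.\tag{3.2}$$

*Proof.* For fixed $s$, the points $(U(s,v),v)$ fill an open piece of an affine $(d-k)$-plane on which $z$ is constant. The direction of this plane is therefore $\ker f''$ at each of these points. There $J_I/J$ is constant, and $1/J_I=\det U_s$ is a polynomial of degree at most $k$. This proves the qualitative statements near $\eta$ in $L_\eta$, with some polynomial $Q$.

Let $W$ be the interior, in $L_\eta$, of the set where $JQ=1$, $z=z(\eta)$ and $\ker f''=\ker f''(\eta)$. At a limit point $\eta'\in L_\eta$ of $W$ we have $JQ=1$. So the rank at $\eta'$ is $k$, and the kernel is again $\ker f''(\eta)$. The local statement at $\eta'$ shows that $\eta'\in W$. Since $L_\eta$ is connected, $W=L_\eta$.

For a unit vector $e\in\ker f''(\eta)$ write
$$Q(\eta+te)=Q(\eta)(1+q_1t+\dots+q_kt^k),\qquad J(\eta+te)=J(\eta)\sum_{j\ge0}c_j(q)t^j,$$
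and put $\Lambda=\max_i|q_i|^{1/i}$. The derivatives of $J$ are bounded, so $|c_j(q)|\le C_j|J(\eta)|^{-1}$.

The polynomial $c_j$ is homogeneous of degree $j$ when $q_i$ is given weight $i$, and
$$c_j=-q_1c_{j-1}-\dots-q_kc_{j-k}\qquad(j\ge k).$$
Fix $N\ge1$. If $c_N,\dots,c_{N+k-1}$ all vanish, so do all later coefficients. Then $1+q_1t+\dots+q_kt^k$ has a polynomial reciprocal, and so $q=0$.

By homogeneity and compactness of $\{\Lambda=1\}$, it follows that $\Lambda^j\le C_N|c_j(q)|$ for some $N\le j<N+k$. Since $J$ is bounded, $\Lambda\le C_N|J(\eta)|^{-1/N}$. Thus the Taylor coefficients of $Q$ at $\eta$, in every direction, are $O(|J(\eta)|^{-1-k/N})$. This gives the first estimate.

Applied at $\eta'\in L_\eta$, that estimate gives $|J(\eta)|^{-1}\le C_\varepsilon|J(\eta')|^{-1-\varepsilon}$, which implies the second. ∎

## 4. The region $|J|\sim\sigma$

Fix $w\in C_c^\infty(B_2)$ equal to 1 on $B_{3/2}$. Fix $b_0\in C_c^\infty(\Gamma_{3/2}\cap\{1/4<\tau<4\})$ equal to 1 on $\Omega$. For $\sigma\in2^{\mathbb Z}$ put
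$$w_\sigma=w\cdot\big(\chi(J/\sigma)-\chi(2J/\sigma)\big).$$
This vanishes unless $\sigma\le C$, and we consider only such $\sigma$.

**Proposition 5.** *There are $A=A(n)\ge2$ and measures $\mu_{q,\sigma}$ carried by $\Sigma(\sigma/2)$ such that $\|\mu_{q,\sigma}\|\le C_N\sigma^{1/4}\langle q\rangle^{-N}$ and, for $\lambda\ge1$,*
$$\Big\|b_0(\xi/\lambda)\Big(\tau^{-k/2}e^{-i\psi}w_\sigma(\omega)-\sum_qe^{iq\cdot\omega}\hat\mu_{q,\sigma}\Big)\Big\|_{\mathcal B}\le C\sigma^{-A}\lambda^{-1}.$$

*Proof.* **Step 1: the main term.** Let $N_0=\binom dk$. On $\{J\ne0\}$ choose a partition of unity $\theta_I$ consisting of fixed smooth functions of the ratios $J_{I'}/J$, with $J_I/J\ge1/(2N_0)$ on $\operatorname{supp}\theta_I$. Each $\theta_I$ is constant on leaves.

The open set $\mathcal O_I=\{J\ne0,\ J_I/J>1/(3N_0)\}$ is a union of leaves. They are graphs over the variable $v$, with slope $\Xi=-f_{uu}^{-1}f_{uv}$. Cramer's rule and the bound on minors give $\|\Xi\|\le C_n$. Choose $r_0>0$ with $r_0(1+C_n)<1/4$.

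It suffices to treat, in place of $w_\sigma$, each of $O(1)$ functions
$$\beta=w_\sigma\,\theta_I\,\vartheta(v),\qquad \vartheta\in C_c^\infty(V_0),\quad V_0=B(v_0,r_0),\quad |v_0|\le2 .$$
Put $\epsilon_I=\exp(-i\pi\operatorname{sgn}(f_{uu})/4)$. For $\xi=\tau(u,v,1)$ define
$$M[\beta](\xi)=(2\pi)^{-k/2}\int_{\mathbb R^k}e^{-i\xi\cdot z(u',v)}\big(\epsilon_I|J_I|^{1/2}\beta\big)(u',v)\,du'.$$

**Step 2: $M[\beta]$ has the required form.** Let $\mathcal T=\{u_0:(u_0,v_0)\in\mathcal O_I\cap B_{5/2}\}$. For $u_0\in\mathcal T$ and $v\in V_0$ put
$$u'(u_0,v)=u_0+\Xi(u_0,v_0)(v-v_0).$$
The point $(u',v)$ lies on the leaf through $(u_0,v_0)$.

For fixed $v$, the map $u_0\mapsto u'$ is injective, because distinct leaves are disjoint. Its image contains the support of $\beta(\cdot,v)$, as one sees by following leaves back to $v_0$. Differentiating $f_u(u',v)=f_u(u_0,v_0)$ shows that its Jacobian is $J_I(u_0,v_0)/J_I(u',v)$. Therefore
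$$M[\beta](\xi)=\int_{\mathcal T}e^{-i\xi\cdot z(u_0,v_0)}\varrho(u_0,v)\,du_0,$$
where
$$\varrho(u_0,v)=(2\pi)^{-k/2}|J_I(u_0,v_0)|\,\big(\epsilon_I|J_I|^{-1/2}\beta\big)(u'(u_0,v),v).$$
For each $u_0$ this is a smooth function of $v$ with compact support in $V_0$.

Suppose $\varrho(u_0,\cdot)\not\equiv0$. Then the leaf contains a point of $B_2$ with $\sigma/2\le|J|\le2\sigma$, so $z(u_0,v_0)\in\Sigma(\sigma/2)$. On the leaf, $\epsilon_I$, $\theta_I$ and $J_I/J$ are constant, and
$$|J|^{-1/2}\big(\chi(J/\sigma)-\chi(2J/\sigma)\big)=\sigma^{-1/2}\tilde\chi(\sigma Q)$$
for a fixed $\tilde\chi\in C_c^\infty(\mathbb R)$. By (3.2), all derivatives of $\sigma Q$ along the leaf are $O(\sigma^{-\varepsilon})$, and $|J_I(u_0,v_0)|\le C_\varepsilon\sigma^{1-\varepsilon}$. Hence
$$|\partial_v^\alpha\varrho|\le C_{\alpha,\varepsilon}\,\sigma^{1/2-\varepsilon(1+|\alpha|)}.$$
Choosing $\varepsilon=1/(4+4|\alpha|)$ gives $|\partial_v^\alpha\varrho|\le C_\alpha\sigma^{1/4}$ for every $\alpha$.

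Expand $\varrho=\sum_q\varrho_q(u_0)e^{iq\cdot v}$ on $(-\pi,\pi)^{d-k}$, and regard $q$ as an element of $\mathbb Z^d$ with $q_I=0$. Push $\varrho_q(u_0)\,du_0$ forward under $u_0\mapsto z(u_0,v_0)$. This writes $M[\beta]$ on $\Gamma_3$ in the required form, with the required bounds.

**Step 3: the error.** It remains to prove
$$\big\|b_0(\xi/\lambda)\big(\tau^{-k/2}e^{-i\psi}\beta-M[\beta]\big)\big\|_{\mathcal B}\le C\sigma^{-A}\lambda^{-1}.\tag{4.1}$$
In this step $A$ may increase from line to line. Choose small constants $c_1\gg c_2\gg c_3>0$. Since $M$ is linear, we may split $\beta$ into $O(\sigma^{-2d})$ pieces. We may thus assume that $\beta$ is supported in $B(\eta_0,c_3\sigma^2)$, that $|\eta_0|\le2$ and $|J_I(\eta_0)|\ge c\sigma$, and that $\partial^\alpha\beta=O(\sigma^{-2|\alpha|})$.

We have $\|DG(\eta_0)^{-1}\|\le C/\sigma$ and $\|D^2G\|\le C$. The inverse function theorem gives the following.

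- On $\mathcal U=B(\eta_0,c_1\sigma)$ the map $G$ is injective, $|J_I|\ge c\sigma$, and $\|f_{uu}^{-1}\|\le C/\sigma$.
- $G(\frac14\mathcal U)$ contains a product $S\times V$ of balls of radius $c_2\sigma^2$ centred at $G(\eta_0)$.
- $B(\eta_0,c_3\sigma^2)$ lies in $\frac14\mathcal U$, and $G$ maps it into $\frac12S\times\frac12V$.

By Fourier inversion in $u$,
$$\tau^{-k/2}e^{-i\psi}\beta=\int e^{-i\tau s\cdot u}F\,ds,\qquad F(s,v,\tau)=\frac{\tau^{k/2}}{(2\pi)^k}\int e^{i\tau(s\cdot u'-f(u',v))}\beta(u',v)\,du'.$$
By (3.1) and the substitution $s=f_u(u',v)$,
$$M[\beta]=\int_Se^{-i\tau(s\cdot u+g(s,v))}F_0\,ds,\qquad F_0=(2\pi)^{-k/2}\big(\epsilon_I|J_I|^{-1/2}\beta\big)(U(s,v),v).$$
Both expressions vanish unless $v\in\frac12V$. Below, $\tau\ge1/8$ and $|\alpha|+j\le n$.

If $s\notin S$, then $|s-f_u|\ge c\sigma^2\langle s\rangle$ on $\operatorname{supp}\beta$. Integration by parts gives
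$$|\partial_v^\alpha(\tau\partial_\tau)^jF|\le C\sigma^{-A}\tau^{-1}\langle s\rangle^{-k-1}.\tag{4.2}$$

If $(s,v)\in S\times V$, put $u'=U(s,v)+t$. Then $|t|\le c_1\sigma/2$ on the support, and
$$s\cdot u'-f(u',v)=-g(s,v)-\tfrac12\langle H(t)t,t\rangle,\qquad H(t)=2\int_0^1(1-\theta)f_{uu}(U+\theta t,v)\,d\theta .$$
For $|t|<c_1\sigma$ we have $H(0)^{-1}H(t)=\mathrm{Id}+O(c_1)$. Use the binomial series to define
$$t'=(H(0)^{-1}H(t))^{1/2}\,t.$$
The square root is symmetric with respect to the form $H(0)$, so $\langle H(t)t,t\rangle=\langle H(0)t',t'\rangle$. The map $t\mapsto t'$ has derivative $\mathrm{Id}+O(c_1)$, so it is a diffeomorphism onto its image. Each derivative of this map and of its inverse, including derivatives in $v$, is bounded by a power of $1/\sigma$.

Let $\tilde\beta(t')$ be the transformed amplitude, including the Jacobian, so that $\tilde\beta(0)=\beta(U,v)$. The formula for the Fourier transform of an imaginary Gaussian gives
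$$e^{i\tau g}F=(2\pi)^{-3k/2}\epsilon_I|\det H(0)|^{-1/2}\int e^{i\langle H(0)^{-1}\theta,\theta\rangle/(2\tau)}\,\widehat{\tilde\beta}(\theta)\,d\theta.$$
Replacing the exponential in this integral by 1 gives exactly $F_0$. Hence $F_1=e^{i\tau g}F-F_0$ satisfies
$$|\partial_v^\alpha(\tau\partial_\tau)^jF_1|\le C\sigma^{-A}\tau^{-1}.\tag{4.3}$$

We have obtained
$$\tau^{-k/2}e^{-i\psi}\beta-M[\beta]=\int_Se^{-i\xi\cdot(s,\gamma(s),\gamma_0(s))}F_1\,ds+\int_{S^c}e^{-i\xi\cdot(s,0,0)}F\,ds.$$
For fixed $s$, each integrand is a character times a function of the last $n-k$ coordinates $(\tau v,\tau)$ of $\xi$. Insert a cutoff to $\tau\sim\lambda$, rescale, and apply (2.1) in these coordinates. Then (4.2) and (4.3) give (4.1). ∎

**Proof of Theorem 3(i) and (iii).** Put $\mu_q=\sum_\sigma\mu_{q,\sigma}$. Then (i) follows by summing geometric series.

For (iii), cover $\{|\omega|\le2,\ |J|\ge\sigma\}$ by $O(\sigma^{-2d})$ balls $B(\eta_0,c_3\sigma^2)$, each with $|J_I(\eta_0)|\ge\sigma/N_0$ for some $I$. The construction of $S\times V$ used only such a lower bound. By (3.1), $z$ maps each ball into the image of the $k$-ball $S$ under a map with Lipschitz constant $O(1/\sigma)$. This image is covered by $O(r^{-k})$ balls of radius $r$. ∎

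## 5. Two lemmas on polynomials

A family of sets or maps is *semialgebraic* if its total space or graph, including the parameters, is semialgebraic. We use the following standard facts.

- **(S1)** Given a semialgebraic family of compact sets with finitely many closed subfamilies, the parameter set has a finite semialgebraic partition with the following property. Over each piece there are one finite simplicial complex and a semialgebraic family of homeomorphisms from it onto the members, carrying fixed subcomplexes onto the given subsets. This is Hardt triviality combined with triangulation [BCR, Theorems 9.3.2 and 9.2.1].
- **(S2)** The members of a semialgebraic family have boundedly many connected components. If they have dimension at most $j$ and lie in a fixed ball, their $j$-dimensional measures are uniformly bounded [YC, Chapters 4–5].
- **(S3)** A semialgebraic surjection has a semialgebraic section, not necessarily continuous. A semialgebraic map on a subset of $\mathbb R^n$ is $C^1$ on an open subset of full measure [vdD, Chapters 6–7].
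- **(S4)** Stokes' formula holds for smooth forms on continuous semialgebraic simplices. The mass of an embedded $j$-simplex is its $j$-dimensional measure [HLTV, §3].

The first lemma uses steepest descent and almost analytic extension, as in [MS]. Its constant does not depend on the coefficients of the phase.

**Lemma 6.** *Let $p$ be a real polynomial of degree at most $\ell$ with $|\nabla p(\zeta)|\ge1$ for all $\zeta\in\mathbb C^n$, $|\zeta|\le4$. If $b$ is smooth and supported in the open unit ball of $\mathbb R^n$, then*
$$\Big|\int e^{iRp}\,b\Big|\le C_{n,\ell,N}R^{-N}\|b\|_{C^{N+1}}\qquad(R\ge1).$$

*Proof.* Let $Z$ be the closed real ball of radius 2, and put
$$X_p=\{\zeta\in\mathbb C^n:|\zeta|\le3,\ \operatorname{Im}p(\zeta)\ge|\operatorname{Im}\zeta|\},$$
$$Y_p=\{\zeta\in X_p:|\operatorname{Re}\zeta|\ge1\ \text{ or }\ \operatorname{Im}p(\zeta)\ge1\}.$$
Starting from $Z$, follow the unit speed flow $\dot\zeta=i\overline{\nabla p}/|\nabla p|$ for $0\le t\le1$. Along it $\dot p=i|\nabla p|$, so $\operatorname{Im}p\ge t\ge|\operatorname{Im}\zeta|$. Thus $Z$ stays in $X_p$, its boundary stays in $Y_p$, and at time 1 all of $Z$ lies in $Y_p$. It follows that $[Z]=0$ in $H_n(X_p,Y_p)$.

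The admissible polynomials form a semialgebraic set. Apply (S1) to $X_p$ with the subsets $Y_p$, $Z$ and $\partial Z$. On each of the finitely many pieces, the vanishing of $[Z]$ is witnessed by fixed simplicial chains in the model complex. Their images are semialgebraic chains $W_p$ in $X_p$ and $V_p$ in $Y_p$ with
$$\pm Z=\partial W_p+V_p.$$
By (S2), their masses are bounded in terms of $n$ and $\ell$ only.

Put $\tilde b(\xi+i\theta)=\sum_{|\alpha|\le N}\partial^\alpha b(\xi)(i\theta)^\alpha/\alpha!$. Then $|\bar\partial\tilde b|\le C|\theta|^N\|b\|_{C^{N+1}}$, and $\tilde b=0$ for $|\xi|\ge1$. The form $\Theta=e^{iRp}\,\tilde b\,d\zeta_1\wedge\dots\wedge d\zeta_n$ therefore satisfies
$$|d\Theta|\le Ce^{-R|\theta|}|\theta|^N\|b\|_{C^{N+1}}\ \text{ on }X_p,\qquad |\Theta|\le Ce^{-R}\|b\|_{C^N}\ \text{ on }Y_p.$$
By (S4), $\pm\int_Z\Theta=\int_{W_p}d\Theta+\int_{V_p}\Theta$, and the lemma follows. ∎

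**Lemma 7.** *Let $p$ be a real polynomial of degree at most $\ell$. Let $\xi_0,x_0\in\mathbb R^n$, $0<\rho\le1$, $0<h\le r$, $M_0=1$ and $M_1,\dots,M_n>0$. Let $Z$ be the set of $\zeta\in\mathbb C^n$ with $|\zeta-\xi_0|\le\rho$ at which, for each $j$, all $j\times j$ minors of $p''$ have modulus at most $M_j$. Then*
$$\big|\{x\in\mathbb R^n:|x-x_0|\le r,\ \operatorname{dist}(x,\nabla p(Z))\le h\}\big|\le C_{n,\ell}\sum_{j=0}^nh^{n-j}\min(M_j,r^j).$$

*Proof.* Call the set $E$. By (S3), choose $\zeta(x)\in Z$, semialgebraically in $x\in E$ and in all the parameters, so that $W(x)=\nabla p(\zeta(x))$ and $e(x)=x-W(x)$ satisfy $|e|\le h$. Then $|W-x_0|\le2r$.

Let $\Psi_1,\dots,\Psi_n$ be any components of $\zeta-\xi_0$, $W-x_0$ or $e$. We claim that
$$\int_E|d\Psi_1\wedge\dots\wedge d\Psi_n|\le C\prod_i\sup|\Psi_i|.\tag{5.1}$$
To see this, split into real and imaginary parts and use the area formula. Regular points of a fibre are isolated, so by (S2) their number is bounded.

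Almost everywhere on $E$,
$$dx_1\wedge\dots\wedge dx_n=\sum_{I\subset\{1,\dots,n\}}\pm\,dW_I\wedge de_{I^c}.$$
By (5.1), a term with $|I|=j$ has absolute integral $O(r^jh^{n-j})$. Since $dW_I=\sum_{|I'|=j}\det(p''_{II'})\,d\zeta_{I'}$, the same integral is also $O(M_jh^{n-j})$. ∎

## 6. Proof of Theorem 3(ii)

By (2.1) and submultiplicativity, it suffices to prove the estimate with $b_0$ in place of $b$. We may assume that $\lambda$ is large. With $A$ from Proposition 5, set
$$\kappa=\frac1{2A}\le\frac14,\qquad \varepsilon=\frac{\kappa}{8n},\qquad \rho=\lambda^{-\varepsilon},\qquad h=\lambda^{2\varepsilon-1},$$
and choose a dyadic $\sigma_0\in[\lambda^{-\kappa},2\lambda^{-\kappa})$. Define $K=K_0+K_1$ by
$$\hat K=b_0(\xi/\lambda)\tau^{-k/2}e^{-i\psi},\qquad \hat K_0=\chi(J/\sigma_0)\hat K .$$
Summing Proposition 5 over $\sigma>\sigma_0$ gives
$$\Big\|K_1-\sum_{\sigma>\sigma_0}\sum_q\Phi_{q,\lambda}*\mu_{q,\sigma}\Big\|_1\le C\lambda^{-1/2},\tag{6.1}$$
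where $\Phi_{q,\lambda}$ is formed with $b_0$. By (2.2), the omitted terms with $\sigma\le\sigma_0$ have total norm $O(\sigma_0^{1/4})$. So (ii) holds with $c_0=\kappa/4$ once we prove
$$\|K_0\|_1\le C\lambda^{-\kappa/4}.\tag{6.2}$$

**Polynomial approximation.** We have $\psi''=\tau^{-1}\Pi^Tf''\Pi$ with $\Pi=(\mathrm{Id},-\omega)$. Thus $\operatorname{rank}\psi''\le k$, and the $k\times k$ minors of $\psi''$ are $O(|J|)$ on
$$\Omega'=\{|\omega|\le2,\ 1/4\le\tau\le4\}.$$
Cover $\Omega'$ by $O(\rho^{-n})$ balls $B(\xi_\nu,\rho/2)$ with $\xi_\nu\in\Omega'$, and take a standard partition of unity subordinate to the doubled balls.

Fix $\ell$ with $\varepsilon(\ell-1)\ge n$. Let $p_\nu$ be the Taylor polynomial of $\psi$ of degree $\ell$ at $\xi_\nu$. On $B(\xi_\nu,\rho)$, the derivatives of $\psi-p_\nu$ of order at most 2 are $O(\rho^{\ell-1})=O(\lambda^{-n})$.

For $j>k$, the $j\times j$ minors of $\psi''$ vanish identically. So those of $p_\nu''$ are polynomials with bounded coefficients that vanish to order $\ell-1$ at $\xi_\nu$. They are therefore $O(\lambda^{-n})$ on the *complex* ball $\mathbb B_\nu=\{|\zeta-\xi_\nu|\le4\rho\}$.

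**A thin set carrying $K$ and $K_1$.** Let
$$E=\bigcup_\nu\{x\in\mathbb R^n:\operatorname{dist}(x,\nabla p_\nu(\mathbb B_\nu))\le h\}.$$
Apply Lemma 7 with $M_j=C$ for $1\le j\le k$ and $M_j=C\lambda^{-n}$ for $j>k$. Since $\lambda^{-n}\le h^n$, it gives
$$|E\cap B(x_0,r)|\le C\rho^{-n}r^kh^{n-k}\qquad(r\ge h).\tag{6.3}$$

Insert the partition of unity into
$$K(x)=(2\pi)^{-n}\lambda^{n-k/2}\int e^{i\lambda(x\cdot\xi-\psi(\xi))}\tau^{-k/2}b_0(\xi)\,d\xi,$$
and substitute $\xi=\xi_\nu+\rho t$. The factor $e^{-i\lambda(\psi-p_\nu)}$ has bounded $t$-derivatives of all orders, because $\lambda\rho^{\ell+1}\le1$. We absorb it into the amplitude.

If $x\notin E$, the remaining polynomial phase has $t$-gradient of length at least $\lambda\rho h=\lambda^\varepsilon$ on the complex ball $|t|\le4$. Lemma 6 with $R=\lambda^\varepsilon$ gives
$$|K(x)|\le C_N\lambda^{-N}\qquad(x\notin E).\tag{6.4}$$
Moreover $E\supset N_{h/2}\Sigma(0)$. Hence (6.1) and (2.2) give
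$$\|K_1\|_{L^1(E^c)}\le C\lambda^{-1/2}.\tag{6.5}$$

**A coarse set carrying $K_0$.** Let
$$\Sigma'=\{z(\omega):|\omega|\le2,\ |J(\omega)|\le2\sigma_0\},\qquad E'=N_{\sigma_0}\Sigma'.$$
If $x\notin E'$, then $|x-\nabla\psi|\ge c\sigma_0\langle x\rangle$ on the support of $b_0\chi(J/\sigma_0)$. Each integration by parts gains a factor $C(\lambda\sigma_0^2\langle x\rangle)^{-1}$. Since $\lambda\sigma_0^2\ge\lambda^{1/2}$,
$$\|K_0\|_{L^1(\mathbb R^n\setminus E')}\le C\lambda^{-1}.\tag{6.6}$$

Apply Lemma 7 again to each $p_\nu$, now with $2\sigma_0$ in place of $h$, with $x_0=0$ and $r=C$, and with
$$M_j=C\ \ (1\le j<k),\qquad M_k=C\sigma_0,\qquad M_j=C\lambda^{-n}\ \ (j>k).$$
The resulting sets cover $E'$, so $|E'|\le C\rho^{-n}\sigma_0^{n-k+1}$. A maximal $\sigma_0$-separated subset of $\Sigma'$ therefore has $O(\rho^{-n}\sigma_0^{1-k})$ points. The balls of radius $2\sigma_0$ about these points cover $E'$. By (6.3),
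$$|E\cap E'|\le C\rho^{-2n}\sigma_0h^{n-k}\le C\lambda^{4n\varepsilon-\kappa}\lambda^{k-n}=C\lambda^{-\kappa/2}\lambda^{k-n}.$$

**Conclusion.** Plancherel gives $\|K_0\|_2\le C\lambda^{(n-k)/2}$. By Cauchy–Schwarz, $\|K_0\|_{L^1(E\cap E')}\le C\lambda^{-\kappa/4}$. On the bounded set $E'\setminus E$, use $K_0=K-K_1$ with (6.4) and (6.5). Off $E'$, use (6.6). This proves (6.2) and completes the proof of Theorem 3. ∎

## 7. Model operators

From now on we assume that amplitudes lie in $S^{-\infty}$, and we prove bounds that depend only on their $S^m$ seminorms. This qualitative assumption is removed at the end.

A *model operator of order $m$* is an operator $T$ of the same form as $P$ with the following properties.

- The phase $\varphi$ is real and homogeneous of degree one on $\{|y|<3\delta\}\times\Gamma_3$. There it satisfies (P3) and $\operatorname{rank}\partial^2_\xi\varphi\le k$.
- The function $f_y(\omega)=\varphi(y,\omega,1)$ and all its derivatives in $(y,\omega)$ are bounded.
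- The amplitude $a\in S^m$ is supported in $|x|\le C$, $|y|\le\delta$, $|\omega|\le1/2$, $\tau\ge1$.

Model operators of order 0 are bounded on $L^2$ by the theorem of Eskin and Hörmander ([H, Theorem 25.3.1], [S, Chapter IX, §3]). The bound depends only on finitely many of the constants above.

An *atom* is a function $u$ supported in a ball $B(y_0,r)$, $r\le1$, with $|u|\le r^{-n}$, and with $\int u=0$ if $r<1$. Every element of $h^1$ is an $\ell^1$ combination of atoms, with control of the norm [G].

**Proposition 8.** *A model operator $T$ of order $-k/2$ is of weak type $(1,1)$, and $\|Tu\|_1\le C$ for all atoms $u$. The bounds depend only on finitely many of the constants in the definition.*

*Proof.* We twice use the elementary fact that weak $L^1$ bounds can be summed over a lattice when they decay rapidly. To prove it, distribute the level $\alpha$ among the terms with summable polynomial weights.

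By a Fourier series in $(x,y)$, we may assume that
$$a=(2\pi)^{-n}\chi_1(x)\chi_2(y)\tau^{-k/2}a_0(\xi).$$
Here $\chi_1,\chi_2\in C_c^\infty$, $\operatorname{supp}\chi_2\subset\{|y|<2\delta\}$, and $a_0$ has order zero. The modulations cost only polynomial factors in the estimates below.

Write $a_0=\sum_{\lambda=1,2,4,\dots}b_\lambda(\xi/\lambda)$, with the $b_\lambda$ bounded in $C_c^\infty(\Omega)$. Then $T=\sum T_\lambda$, where $T_\lambda$ has kernel $\chi_1(x)K_\lambda(x,y)$ and
$$K_\lambda(\cdot,y)^\wedge=\chi_2(y)\,b_\lambda(\xi/\lambda)\,\tau^{-k/2}e^{-i\varphi(y,\xi)}.$$
Theorem 3 applies to $f_y$ uniformly in $y$. It gives measures $\mu_{q,y}$ and sets $\Sigma_y(\sigma)$.

**Weak type.** Put $K=\sum K_\lambda$ and $a_q=a_0e^{iq\cdot\omega}$. Summing (ii) over $\lambda$ gives
$$K(\cdot,y)=\chi_2(y)\sum_qa_q(D)\mu_{q,y}+R_y,\qquad \|R_y\|_1\le C.$$
The multipliers $a_q$ do not depend on $y$, and their Mikhlin constants are $O(\langle q\rangle^{n+1})$. So they map finite measures to $L^{1,\infty}$ with that bound. By (i), every finite sum satisfies
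$$\Big\|\sum_it_iK(\cdot,y_i)\Big\|_{1,\infty}\le C\sum_i|t_i|.$$
The kernel $K$ is continuous. Riemann sums and Fatou's lemma give $\|Tu\|_{1,\infty}\le C\|u\|_1$ for $u\in C_c$, and hence for $u\in L^1$.

**Atoms.** If $r\ge\delta/2$, use the $L^2$ bound and the compact support of $\chi_1$. Otherwise we may assume that $B=B(y_0,r)$ lies in $\{|y|<3\delta\}$.

Theorem 3 and (2.2) give
$$\|\nabla_yK_\lambda(\cdot,y)\|_1\le C\lambda,\tag{7.1}$$
$$\int_{\mathbb R^n\setminus N_r\Sigma_y(\sigma)}|K_\lambda(x,y)|\,dx\le C\big(\lambda^{-c_0}+\sigma^{1/4}+(\lambda r)^{-1}\big).\tag{7.2}$$
For (7.1), absorb the factor $\nabla_y\varphi(y,\xi/\lambda)$ into $b_\lambda$. Cancellation and (7.1) give $\|T_\lambda u\|_1\le C\lambda r$, which is summable over $\lambda r\le1$.

For $\lambda r>1$ put $\sigma=(\lambda r)^{-1/(4n)}$. We claim that the sets $N_r\Sigma_y(\sigma)$, $y\in B$, all lie in one set $E$ with
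$$|E|\le C\sigma^{-2n}r^{n-k}.$$
If $r\le c\sigma$, take $E=N_{Cr}\Sigma_{y_0}(\sigma/2)$. This contains them because $J$ and $z$ are Lipschitz in $y$, and (iii) bounds its measure. If $r>c\sigma$, a fixed ball will do.

By Cauchy–Schwarz and the $L^2$ bound,
$$\|T_\lambda u\|_{L^1(E)}\le C\sigma^{-n}r^{(n-k)/2}\lambda^{-k/2}r^{-n/2}\le C(\lambda r)^{-1/4}.$$
By (7.2),
$$\|T_\lambda u\|_{L^1(E^c)}\le C\big(\lambda^{-c_0}+(\lambda r)^{-1/(16n)}\big).$$
Both bounds are summable over dyadic $\lambda>1/r$, uniformly in $r$. ∎

## 8. Adjoints and globalization

For a unit vector $\xi_0$ let
$$W(\delta)=\{(y,\xi):|y|<\delta,\ |\xi/|\xi|-\xi_0|<\delta\}.$$
The next lemma is the usual equivalence of phase functions. We give the construction to make its uniformity clear.

**Lemma 9.** *Let $\varphi$ be real and homogeneous of degree one on $W(\delta_0)$, with bounded derivatives on $|\xi|=1$. Suppose that (P3) and $\operatorname{rank}\partial_\xi^2\varphi\le k$ hold there. There is $\delta_2>0$, depending only on these data, with the following property. Let $T$ have phase $\varphi$ and an amplitude in $S^m$ supported in $|x|\le C$, $(y,\xi)\in W(\delta_2)$, $|\xi|\ge2$. Then $T$ and $T^*$ are bounded on $L^2$ if $m=0$, and satisfy the conclusions of Proposition 8 if $m=-k/2$. All bounds are uniform.*

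*Proof.* A linear change of $\xi$, with the dual change of $x$, turns $T$ into a model operator. It remains to treat $T^*$, whose input variable is $x$ and whose output variable is $y$.

Translate $x$ so that $\nabla_\xi\varphi(0,\xi_0)=0$, and use $\nabla_\xi\varphi(y,\xi_0)$ as the new $y$-coordinate. This changes the norms of the output by bounded factors. Now $\nabla_\xi\varphi(y,\xi_0)=y$, and Euler's identity gives $\varphi(y,\xi_0)=y\cdot\xi_0$.

Consider the homogeneous map
$$\Psi(y,\xi)=(\nabla_\xi\varphi,\nabla_y\varphi)=(x,\eta).$$
It fixes $(0,\xi_0)$, and its differential there is $dx=dy+\varphi_{\xi\xi}\,d\xi$, $d\eta=d\xi$. So it has a smooth homogeneous local inverse on some $W(\delta_1)$, with $\delta_1$ and all bounds uniform. On $W(\delta_1)$ define
$$\tilde\varphi(x,\eta)=y\cdot\eta+x\cdot\xi-\varphi(y,\xi),\qquad (y,\xi)=\Psi^{-1}(x,\eta).$$
Then $\nabla_\eta\tilde\varphi=y$ and $\nabla_x\tilde\varphi=\xi$. At $(0,\xi_0)$ we have $\partial_x\partial_\eta\tilde\varphi=\mathrm{Id}$, so (P3) holds for $\tilde\varphi$ if $\delta_1$ is small.

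Both $\ker\tilde\varphi_{\eta\eta}$ and $\ker\varphi_{\xi\xi}$ are isomorphic to the space of tangent vectors to the graph of $\Psi$ with $dx=dy=0$. Hence $\operatorname{rank}\tilde\varphi_{\eta\eta}\le k$.

Choose $\delta_2\ll\delta_3\ll\delta_1$. The Fourier transform in $y$ of the kernel of $T^*$ is
$$\iint e^{i(\varphi(y,\xi)-x\cdot\xi-y\cdot\eta)}\,\bar a\,dy\,d\xi.$$
Integration by parts in $y$ reduces this, up to a rapidly decreasing error, to the region $|\xi|\sim|\eta|$. Rescale $\xi$ by $|\eta|$. Unless $(x,\eta)\in W(\delta_3/2)$, the phase is uniformly non-stationary on the support. For $(x,\eta)\in W(\delta_3)$, its only critical point near the support comes from $\Psi^{-1}(x,\eta)$. This point is uniformly non-degenerate, with critical value $-\tilde\varphi(x,\eta)$.

By stationary phase (see [H, Proposition 25.1.5]), the integral equals
$$e^{-i\tilde\varphi(x,\eta)}\tilde a(x,\eta)+O(\langle\eta\rangle^{-n-1}),$$
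where $\tilde a$ is uniformly in $S^m$ and is supported in $W(\delta_3)\cap\{|\eta|\ge2\}$.

Invert the Fourier transform, insert a cutoff in $y$, and make a linear change as at the start of the proof. This exhibits $T^*$ as a model operator plus an operator with a bounded, compactly supported kernel. Proposition 8 applies. ∎

### Proof of Theorem 1

We may assume $m\le0$ and $\delta_0\le1$. Put $X(y)=\nabla_\xi\varphi(y,R_0e_n)$. By (P2) and (P3), $DX$ and its inverse are bounded. By Hadamard's global inverse function theorem, $X$ is a bi-Lipschitz diffeomorphism of $\mathbb R^n$. By Schur's test, any kernel satisfying
$$|K(x,y)|\le C\langle x-X(y)\rangle^{-n-1/2}\tag{8.1}$$
defines an operator that is bounded, together with its adjoint, on every $L^p$, $1\le p\le\infty$.

Let $\varphi_0=\varphi-X(y)\cdot\xi$. Integrate $\partial_\xi^2\varphi=O(|\xi|^{-1})$ along the sphere $|\xi|=R_0$ and along rays, and use (P1). This gives
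$$|\nabla_\xi\varphi_0|\le C\big(1+\log_+(R_0/|\xi|)\big).$$

**Low frequencies.** The function $e^{-i\varphi_0}a\,\chi(|\xi|/2R_0)$ is bounded, and its $\xi$-derivatives of order $j\ge1$ are $O(|\xi|^{1/2-j})$. For $|x-X(y)|\ge1$, integrate by parts once, split smoothly at $|\xi|=|x-X(y)|^{-1}$, and integrate by parts $n$ more times in the outer region. This gives (8.1) for the low frequency part.

**High frequencies, far from $x=X(y)$.** For $|\xi|\ge2R_0$ the gradient $\nabla_\xi\varphi_0$ is bounded. So $n+1$ integrations by parts give (8.1) for $|x-X(y)|\ge C_1$, if $C_1$ is large.

**The remaining part.** Its amplitude is
$$a\cdot\big(1-\chi(|\xi|/2R_0)\big)\,\chi(|x-X(y)|/C_1)\in S^m.$$
Split it by uniform partitions of unity in $y$ and in $\xi/|\xi|$ into pieces of diameter less than $\delta_2$. For each non-zero piece, choose $y_j$ and a direction $\xi_0$ from a point of its support. Translate $y$ by $y_j$ and $x$ by $X(y_j)$.

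The phase becomes $\varphi(y+y_j,\xi)-X(y_j)\cdot\xi$, which we extend homogeneously from $|\xi|\ge R_0$. By (P2) and Euler's identity, all its derivatives are bounded on $|y|\le1$, $|\xi|=1$, uniformly in $j$. By (R$_k$), Lemma 9 applies uniformly to all the pieces.

The $y$-supports of the pieces have bounded overlap. So do the $x$-supports, since they lie in the balls $B(X(y_j),C)$ and $X$ is bi-Lipschitz. Hence the $L^2$ bounds and the weak type bounds add up. Each atom meets the input support of only $O(1)$ pieces, so the bounds on atoms add up too.

For $a\in S^{-\infty}$, the operators $P$ and $P^*$ are qualitatively bounded on $L^1$, so atomic series may be summed term by term. This proves part 2, and also the $L^2$ bound for $m=0$.

**Interpolation.** Let $1<p<2$ and $m=-k(1/p-1/2)$. The amplitudes
$$e^{\zeta^2}a\,\langle\xi\rangle^{-m-k\zeta/2},\qquad 0\le\operatorname{Re}\zeta\le1,$$
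all satisfy (R$_k$). They are bounded in $S^0$ on $\operatorname{Re}\zeta=0$ and in $S^{-k/2}$ on $\operatorname{Re}\zeta=1$. Apply Fefferman–Stein interpolation [FS] between $L^2\to L^2$ and $H^1\to L^1$ at $\zeta=2/p-1$. It shows that $P$ and $P^*$ are bounded on $L^p$. Duality gives $2<p<\infty$.

**Removing the qualitative assumption.** For general $a\in S^m$, the amplitudes $a\,\chi(\epsilon|\xi|)$, $0<\epsilon\le1$, are bounded in $S^m$ and satisfy (R$_k$). For $|\xi|\ge R_0$, Euler's identity, (P2) and (P3) give $|\nabla_y\varphi|\ge c|\xi|$. Integration by parts in the input variable therefore shows that the truncated operators and their adjoints, applied to $u\in C_c^\infty$, converge pointwise to $Pu$ and $P^*u$. Fatou's lemma and density finish the proof. ∎

### Proof of Corollary 2

Localize the operator, take a fine microlocal partition of unity, and choose suitable coordinates. Modulo smoothing operators, it becomes a finite sum of operators with phases $x\cdot\xi-\varphi(y,\xi)$ satisfying (P3) [H, §25.3].

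The projection to $X\times Y$ is $(y,\xi)\mapsto(\nabla_\xi\varphi,y)$, which has rank $n+\operatorname{rank}\partial_\xi^2\varphi$. So Lemma 9 applies to each term. Interpolate and pass to the limit as above. ∎
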